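\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\newcommand{\der}{\,\mathrm{d}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Rl}{\mathbb{R}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newtheorem{thm}{Theorem}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{xpl}[thm]{Example}
\title{Dimension-free spectral gap bounds under an $L^1$ curvature condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
We extend the harmonic mean bound for the spectral gap of a reversible diffusion to curvatures which are positive only up to a defect that is small in $L^1$.
The reversible measure then splits into metastable states, and the mean of their Poincar\'e constants obeys the bound up to a factor $1+\delta$, where $\delta$ is polynomially small in the defect.
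Nothing depends on the dimension or on a pointwise lower bound for the curvature, and $L^1$ cannot be replaced by $L^p$ with $p<1$.
\end{abstract}

\section*{Introduction}

Positive Ricci curvature forces a diffusion to mix quickly, at a rate which does not depend on the dimension.
We determine here what remains of this principle when the curvature is only controlled on average.

Throughout, $\M$ is a compact connected Riemannian manifold of dimension $n$, whose boundary is empty or convex.
It carries a probability measure $\mu=\mathrm{e}^{-\varphi}\mathrm{vol}$ with $\varphi$ smooth. Our convention for the generator is
$$L=\Delta-\nabla\varphi\cdot\nabla,$$
with Neumann boundary conditions, and $P_t=\mathrm{e}^{tL}$.
We denote by $\rho(x)$ the least eigenvalue of $\mathrm{Ric}+\nabla^2\varphi$ at $x$.
The spectral gap $\lambda_1(\nu)$ of a probability measure $\nu$ is the best constant such that $\lambda_1(\nu)\Var_\nu(f)\leq\int|\nabla f|^2\der\nu$ for all smooth $f$.

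By the theorems of Lichnerowicz \cite{lich} and of Bakry and \'Emery \cite{bakem}, we have $\lambda_1(\mu)\geq\min\rho$.
Veysseire \cite{vey1,vey2} replaced the minimum with a mean (see \cite{km} for manifolds with boundary).

\begin{thm}[Veysseire]\label{vey}
If $\rho>0$, then
$$\frac1{\lambda_1(\mu)}\leq\int\frac{\der\mu}{\rho}.$$
\end{thm}

This is free of the dimension, but it says nothing once the curvature is negative somewhere.
Veysseire points out this limitation when he compares his result with the following one, from \cite{aubr}.

\begin{thm}[Aubry]
If $\M$ has no boundary, $\varphi$ is constant, $n\geq2$, $K>0$ and $p>\frac n2$, then
$$\lambda_1(\mu)\geq\frac n{n-1}\left(K-C(p,n)\|(K-\rho)_+\|_{L^p(\mu)}\right).$$
\end{thm}

Here the exponent and the constant depend on the dimension, as usual in the theory of integral curvature bounds \cite{gal,pw}.
Other criteria which allow some negative curvature can be found in \cite{cr,cfg}.
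The general question of what can be said when the curvature is only rarely negative is among Ollivier's problems \cite{olli}.

All these estimates concern $\lambda_1(\mu)$ itself.
No such estimate holds when the defect of curvature is merely small in $L^1$, because a thin neck costs almost nothing in that norm.
Our main result says that necks are essentially the only obstruction, uniformly in the dimension.

For a probability measure $\nu=\psi^2\mu$ with $\psi>0$, the relative Fisher information is
$$I(\nu)=4\int|\nabla\psi|^2\der\mu .$$
Its smallness is a standard way of expressing that $\nu$ is metastable \cite{bcesz,cw}.
Indeed, $\int\psi\sqrt{P_t(\psi^2)}\der\mu\geq\int\psi P_t\psi\der\mu\geq1-tI(\nu)/4$, which gives $\|\nu P_t-\nu\|_\TV\leq\sqrt{tI(\nu)/2}$.

\begin{thm}\label{main}
There is a universal constant $C_0$ with the following property.
Let $\kappa$ be a positive continuous function on $\M$, and let $H=\left(\int\frac{\der\mu}\kappa\right)^{-1}$ be its harmonic mean. Assume that, for some $\eps>0$,
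$$\int(\kappa-\rho)_+\der\mu\leq\eps H\qquad\text{and}\qquad\delta:=C_0\,\eps^{1/1500}<1 .$$
Then there are finitely many disjoint sets $\Omega_i$ of positive measure with $\sum_i\mu(\Omega_i)\geq1-\delta$, and probability measures $\nu_i$ with positive $\mathcal C^1$ densities, such that
$$\|\nu_i-\mu(\,\cdot\,|\Omega_i)\|_\TV\leq\delta,\qquad I(\nu_i)\leq\delta H,$$
and
$$\sum_i\frac{\mu(\Omega_i)}{\lambda_1(\nu_i)}\leq(1+\delta)\int\frac{\der\mu}{\kappa}.$$
Moreover, $\lambda_1(\nu_i)\geq(1-\delta)\min\kappa$ for every $i$.
\end{thm}

The bound on $I(\nu_i)$ is what prevents us from cutting $\M$ into small balls.
The states relax in a time of order $1/H$, and they last for a time of order $1/(\delta H)$.
When the curvature has no defect, there is only one of them.

A constant $\kappa=K$ gives a Bakry--\'Emery criterion in the mean.
If $\int(K-\rho)_+\der\mu\leq\eps K$, then $\mu$ is close to a mixture of states, each with Fisher information at most $\delta K$ and spectral gap at least $(1-\delta)K$.
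This applies, for instance, to any smooth potential on a ball of $\Rl^n$ which is uniformly convex up to an error that is small on average.
We know of no earlier result of this kind which is uniform in the dimension, even with $L^1$ replaced by $L^p$ for a fixed large $p$.

If we know beforehand that there is no severe bottleneck, the weak information improves itself.

\begin{thm}\label{dich}
Under the assumptions of Theorem \ref{main}, suppose that $\delta\leq\frac1{20}$.
Then either $\lambda_1(\mu)<2\delta H$, or there is a probability measure $\nu$ with
$$\|\nu-\mu\|_\TV\leq2\delta,\qquad I(\nu)\leq\delta H,\qquad\lambda_1(\nu)\geq(1-2\delta)H .$$
\end{thm}

With $\kappa=\rho$ and $\eps\to0$, we recover Theorem \ref{vey} with its constant, which is optimal for spheres of large dimension.
The exponent $1/1500$ has not been optimized.
We do not treat logarithmic Sobolev inequalities or discrete spaces.

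Theorem \ref{main} will come from an inequality for the measure $\mu$ itself.

\begin{thm}\label{form}
Under the assumptions of Theorem \ref{main}, there are a finite partition $(\Omega_i)$ of $\M$, numbers $\sigma_i>0$ with $\sum_i\mu(\Omega_i)/\sigma_i\leq(1+\delta)/H$, and a function $\Psi\geq0$ with $\int\Psi\der\mu\leq\delta H$, such that every $f\in H^1(\M)$ satisfies
$$\sum_i\sigma_i\int_{\Omega_i}(f-f_i)^2\der\mu\leq(1+\delta)\int|\nabla f|^2\der\mu+\int\Psi f^2\der\mu ,$$
where $f_i$ is the mean of $f$ on $\Omega_i$.
For every $t\leq1/(\delta H)$, the stationary diffusion is in the same cell at times $0$ and $t$ with probability at least $1-\delta$.
\end{thm}

Section \ref{nut} contains a short proof of Theorem \ref{vey} which uses no eigenfunction.
In Section \ref{flux}, we make this proof insensitive to an $L^1$ defect, by applying Bochner's formula to a bounded vector field instead of a gradient.
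In Section \ref{bnd}, we build the partition, prove the three theorems, and give examples which show that several states and the exponent $1$ are both needed.

From now on, integrals and norms refer to $\mu$ unless another measure is written.
We set $\|\cdot\|=\|\cdot\|_2$ and $\En(f)=\int|\nabla f|^2$.
The letter $C$ stands for universal constants.

\section{The variational argument in a nutshell}\label{nut}

The analytic proof in \cite{vey2} applies the Poincar\'e inequality to $|\nabla f|$, where $f$ is a first eigenfunction.
In our situation this eigenfunction is useless, since it may only see a neck or a set of tiny measure.
We replace it with a bounded minimizer, and we replace the Poincar\'e inequality with the second variation.
Testing a second variation with $|\nabla u|$ is a classical device for stable solutions of semilinear equations (see \cite{sz}).

\noindent\textbf{Proof of Theorem \ref{vey}: }
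Let $H$ be the harmonic mean of $\rho$ and let $0<k<H$.
Take a smooth convex function $U$ which vanishes on $[-1,1]$ and has $U''=2k$ near infinity.
Let $u$ minimize
$$J(u)=\frac12\En(u)+\int U(u)-\frac k2\Var_\mu(u).$$
Then $Lu=U'(u)-k(u-\int u)$. For $h=|\nabla u|$, Bochner's formula and Kato's inequality give
$$\En(h)+\int\rho h^2\leq\int(Lu)^2=\int(k-U''(u))h^2 .$$
The second variation of $J$ in the direction $h$ gives
$$\En(h)+\int U''(u)h^2\geq k\Var_\mu(h).$$
Hence $\int\rho h^2\leq k(\int h)^2\leq\frac kH\int\rho h^2$, so $u$ is constant and $J\geq0$.
For $|f|\leq1$ this reads $k\Var_\mu(f)\leq\En(f)$, and we conclude by homogeneity. $\square$

Two changes are needed in general.
The defect of curvature is integrated against $|\nabla u|^2$, which may be huge exactly where the defect lives, so we shall truncate the energy.
And since $\M$ may have several states, we shall replace the variance with a local one.

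\section{Bounded fluxes on weighted Riemannian manifolds}\label{flux}

In this section, $\kappa>0$ and $w\geq0$ are continuous functions such that
$$\rho\geq\kappa-w,\qquad\int w\leq\eps\leq1 .$$
We write $\dv$ for the divergence with respect to $\mu$, so that $L=\dv\nabla$.

\subsection{The truncated flux: definition and Bochner inequality}

Fix $1\leq\Lambda\leq\eps^{-1/2}$, and $\tau\in(0,1)$ with $\tau\|w\|_\infty\leq\eps$.
Let $b$ be a smooth function on $[0,\infty)$ with $b(0)=0$ and $\tau\leq b'\leq1$, such that $b'=1$ on $[0,\Lambda]$ and $b'=\tau$ on $[2\Lambda,\infty)$.
For a tangent vector $p$, we set $F(p)=\int_0^{|p|}b(s)\der s$. Then
$$\tau\,\mathrm{Id}\leq D^2F\leq\mathrm{Id},\qquad\frac\tau2|p|^2\leq F(p)\leq\frac12|p|^2 .$$
With a function $u$ we associate
$$X=DF(\nabla u),\qquad Y=X\cdot\nabla u,\qquad h=\min(|\nabla u|,\Lambda).$$
Where $h<\Lambda$, we have $X=\nabla u$ and $Y=h^2$. Everywhere, we have
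\begin{equation}\label{pt}
h^2\leq|X|^2\leq Y,\qquad|X|^2\leq(2\Lambda+\tau|\nabla u|)^2\leq8\Lambda^2+2\tau Y .
\end{equation}

The parameter $\tau$ only serves to make the equations uniformly elliptic.
We use the following standard fact (\cite{lu}, Chapters 4 and 10).
Let $G$ be smooth on $\M\times\Rl$ with $\partial_sG(x,s)$ bounded.
Then every weak solution $u\in H^1$ of $\dv X=G(x,u)$, with the natural boundary condition, is smooth up to the boundary and satisfies the Neumann condition.
At a maximum point of such a function we have $\nabla u=0$ and $\nabla^2u\leq0$, even on the boundary, so $\dv X\leq0$ there.

The idea of estimating the flux $X$ rather than $\nabla u$ comes from the regularity theory of quasilinear equations (see \cite{cm}).

\begin{lem}\label{boch}
Let $N\geq2$. Let $u$ be a smooth function satisfying the Neumann condition, with $|u|\leq2$ and $|\dv X|\leq N$. Then $\|X\|^2\leq2N$, and
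\begin{align}
\En(h)+\int\kappa h^2&\leq\int(\dv X)^2+CN\Lambda^2\eps,\label{b1}\\
\int(Y-h^2)&\leq CN^2/\Lambda.\label{b2}
\end{align}
Moreover, the function $v=(1-L)^{-1}(u-\dv X)$ satisfies $|v|\leq2N$, $\|u-v\|\leq CN^2/\Lambda$ and
\begin{equation}\label{b3}
\En(v)\leq CN\left(\int\kappa h^2\int\frac1\kappa\right)^{1/4}+\frac{CN^4}\Lambda .
\end{equation}
\end{lem}

\noindent\textbf{Proof: }
By (\ref{pt}), $\|h\|^2\leq\|X\|^2\leq\int Y=-\int u\dv X\leq2N$.

Every smooth vector field satisfies
$$\dv\big(\nabla_XX-(\dv X)X\big)=\tr\big((\nabla X)^2\big)+(\mathrm{Ric}+\nabla^2\varphi)(X,X)-(\dv X)^2 .$$
Our field $X$ is tangent to the boundary, and by convexity the outward component of $\nabla_XX$ is nonpositive. Thus
$$\int\tr\big((\nabla X)^2\big)+\int\kappa|X|^2\leq\int(\dv X)^2+\int w|X|^2 .$$
We have $\nabla X=A\,\nabla^2u$, where $A=D^2F(\nabla u)$ is symmetric and positive.
So $\tr((\nabla X)^2)=|A^{1/2}\,\nabla^2u\,A^{1/2}|^2\geq0$.
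Where $h<\Lambda$, this is $|\nabla^2u|^2\geq|\nabla h|^2$, while $\nabla h=0$ almost everywhere on $\{h=\Lambda\}$.
By (\ref{pt}), $\int w|X|^2\leq8\Lambda^2\eps+4N\eps$.
This proves (\ref{b1}), and in particular $\|\nabla h\|\leq CN$.

An integration by parts gives
$$\int hY=-\int uh\dv X-\int uX\cdot\nabla h\leq CN^2 .$$
Since $0\leq Y-h^2\leq hY/\Lambda$, we get (\ref{b2}).
We also get $\int h^3\leq CN^2$, so two applications of the Cauchy--Schwarz inequality yield
\begin{equation}\label{h2}
\int h^2\leq\left(\int h^3\int h\right)^{1/2}\leq CN\left(\int\kappa h^2\int\frac1\kappa\right)^{1/4}.
\end{equation}

The resolvent is a Markov operator, so $|v|\leq2N$, $|Lv|\leq4N$ and $\En(v)\leq8N^2$.
The function $z=u-v$ satisfies $|z|\leq3N$ and $\dv(X-\nabla v)=z$.
We test this equation with $\chi^2z$, where $\chi=1-h/\Lambda$. Since $X=\nabla u$ where $\chi>0$, we obtain
$$\|\chi z\|^2+\En(\chi z)=\int z^2|\nabla\chi|^2\leq CN^4/\Lambda^2 .$$
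It follows that $\|z\|\leq\|\chi z\|+3N\|h\|/\Lambda\leq CN^2/\Lambda$ and $\|\chi\nabla z\|\leq CN^2/\Lambda$. Therefore
$$\int\chi^2|\nabla v|^2\leq2\int h^2+CN^4/\Lambda^2 .$$
Finally, since $0\leq1-\chi^2\leq2h/\Lambda$,
$$\int(1-\chi^2)|\nabla v|^2=-\int(1-\chi^2)vLv+2\int\chi v\,\nabla\chi\cdot\nabla v\leq CN^3/\Lambda .$$
Adding the last two inequalities and using (\ref{h2}) gives (\ref{b3}). $\square$

\subsection{The decay of the energy of bounded functions}

In the rest of this section, we assume that for some $R\geq2$,
\begin{equation}\label{norm}
\kappa\leq R,\qquad\int\frac1\kappa\leq1+\frac1R,
\end{equation}
and we set
$$T=\eps^{-2/3},\qquad Q=P_T .$$
The spectral theorem always gives $\En(P_tf)\leq\|f\|^2/t$. Curvature improves the power of $t$ up to time $T$.

\begin{lem}\label{decay}
For every bounded $f$ and every $0<t\leq T$, we have
\begin{equation}\label{d1}
\En(P_tf)\leq Ct^{-5/4}\|f\|_\infty^2 .
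\end{equation}
If moreover $f\in H^1$, then
\begin{equation}\label{d2}
\|f\|^2-\|Qf\|^2\leq C\,\En(f)^{1/5}\|f\|_\infty^{8/5}.
\end{equation}
\end{lem}

\noindent\textbf{Proof: }
For (\ref{d1}), we may assume that $f$ is smooth and $|f|\leq1$.
We divide the metric by $t$, which multiplies $L$, $\En$, $\rho$, $\kappa$, $w$ and $\eps$ by $t$.
In the new metric we take $\Lambda=(t\eps)^{-1/2}\geq1$, and we let $u$ minimize $\int F(\nabla u)+\frac12\|u-f\|^2$.
Then $\dv X=u-f$, and $|u|\leq1$ by the maximum principle.

Lemma \ref{boch} applies with $N=2$, and (\ref{b1}) gives $\int t\kappa h^2\leq C$.
In terms of the original metric we have $v=(1-tL)^{-1}f$, and (\ref{b3}) becomes
$$t\,\En(v)\leq Ct^{-1/4}+C(t\eps)^{1/2}\leq Ct^{-1/4},$$
because $t\leq\eps^{-2/3}$. Since $\mathrm{e}^{-x}\leq1/(1+x)$ for $x\geq0$, we have $\En(P_tf)\leq\En(v)$, which proves (\ref{d1}).

For (\ref{d2}), we write
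$$\|f\|^2-\|Qf\|^2=2\int_0^T\En(P_tf)\der t\leq2\int_0^\infty\min\left(\En(f),Ct^{-5/4}\|f\|_\infty^2\right)\der t$$
and compute the last integral. $\square$

\subsection{The local harmonic mean}

We define
$$k=\frac{1-1/R}{Q(1/\kappa)},\qquad B(f)=\int k\,\big(Q(f^2)-(Qf)^2\big).$$
Up to the factor $1-1/R$, $k(x)$ is the harmonic mean of $\kappa$ for the law at time $T$ of the diffusion started at $x$.
We have $0<k\leq R$, and therefore
\begin{equation}\label{Bup}
0\leq B(f)\leq R\left(\|f\|^2-\|Qf\|^2\right)\leq R\|f\|^2 .
\end{equation}
The next lemma is the central step. It has the form of a weak Poincar\'e inequality \cite{rw}.

\begin{lem}\label{local}
Every bounded $f\in H^1$ satisfies
$$B(f)\leq\En(f)+CR^5\eps^{1/60}\|f\|_\infty^2 .$$
\end{lem}

\noindent\textbf{Proof: }
We take $\Lambda=\eps^{-1/3}$, so that $\Lambda^2\eps=\Lambda^{-1}=T^{-1/2}=\eps^{1/3}$.
Let $U$ be smooth and even, with $U=0$ on $[-1,1]$, $0\leq U''\leq12R$, and $U''=12R$ on $[\frac32,\infty)$.
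Then $U'(s)\geq3Rs$ for $s\geq2$.
By (\ref{Bup}), the functional
$$J(u)=\int F(\nabla u)+\int U(u)-\frac12B(u)$$
is coercive on $H^1$. Its first two terms are convex and the last one is continuous on $L^2$, so it has a minimizer $u$. This minimizer solves
\begin{equation}\label{el}
\dv X=U'(u)-(Qk)u+Q(kQu).
\end{equation}
The functions $Qk$ and $Q(kQu)$ are smooth, hence so is $u$.

Changing the sign of $u$ if necessary, we may assume that $u$ takes the value $m=\|u\|_\infty$.
At such a point, (\ref{el}) gives $U'(m)\leq2Rm$, so $m<2$.
Then $|\dv X|\leq16R$, and Lemma \ref{boch} applies with $N=16R$.

By (\ref{el}),
$$\int(\dv X)^2=-\int X\cdot\nabla\dv X=\int\big(Qk-U''(u)\big)Y+\int X\cdot\big(u\nabla Qk-\nabla Q(kQu)\big).$$
Since $\En(Qg)\leq\|g\|^2/T$, the last integral is at most $4R\,T^{-1/2}\|X\|$.
In the previous one, replacing $Y$ with $h^2$ costs at most $R\int(Y-h^2)$.
So (\ref{b1}) and (\ref{b2}) give
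\begin{equation}\label{up}
\En(h)+\int U''(u)h^2\leq\int(Qk)h^2-\int\kappa h^2+CR^3\eps^{1/3}.
\end{equation}

On the other hand, the second variation of $J$ in the Lipschitz direction $h$ is nonnegative.
Using $D^2F\leq\mathrm{Id}$, and then $(Qh)^2\leq Q(1/\kappa)\,Q(\kappa h^2)$, we get
\begin{equation}\label{low}
\En(h)+\int U''(u)h^2\geq B(h)\geq\int(Qk)h^2-\left(1-\frac1R\right)\int\kappa h^2 .
\end{equation}
Comparing (\ref{up}) and (\ref{low}) yields $\int\kappa h^2\leq CR^4\eps^{1/3}$.

By (\ref{b3}), the function $v$ of Lemma \ref{boch} then satisfies $\En(v)\leq CR^4\eps^{1/12}$.
Together with (\ref{Bup}) and (\ref{d2}), this gives
$$B(u)\leq2B(v)+2B(u-v)\leq CR\,\En(v)^{1/5}R^{8/5}+CR^5\eps^{2/3}\leq CR^5\eps^{1/60}.$$
Finally, if $|f|\leq1$, then $U(f)=0$, and $\En(f)-B(f)\geq2J(f)\geq2J(u)\geq-B(u)$. $\square$

\section{Spectral gap bounds for the metastable states}\label{bnd}

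By (\ref{d1}), the operator $Q$ is almost idempotent on bounded functions.
We first deduce that it is close to the conditional expectation with respect to a partition.
We then turn the error term of Lemma \ref{local} into a small potential, and we obtain the states from the ground states of Schr\"odinger operators.

\subsection{Construction of the partition}

The next lemma involves no geometry.
Its proof adapts the greedy construction by which Kun \cite{kun} decomposes graphs into expanders.

Let $Q$ be a Markov operator with a bounded symmetric kernel $q$ with respect to $\mu$. We set
$$D(f)=\int f(f-Qf)=\frac12\iint q(x,y)(f(x)-f(y))^2,\qquad\ell(A)=D(\one_A)=\iint_{A\times A^c}q .$$

\begin{lem}\label{round}
Let $0<\alpha\leq1$, and suppose that $D(Qf)\leq\alpha^2$ whenever $|f|\leq1$.
Then there is a finite partition $(\Omega_j)$, with conditional expectation $E$, such that
$$\sum_j\ell(\Omega_j)\leq14\sqrt\alpha,\qquad\|Qf-Ef\|_1\leq C\sqrt\alpha\,\|f\|_\infty\quad\text{for all bounded }f .$$
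\end{lem}

\noindent\textbf{Proof: }
\emph{Removing the bad sets.}
Take a maximal family of disjoint sets $A$ with $D(Q\one_A)>\alpha\mu(A)$. It is countable, since these sets have positive measure.
For a finite subfamily, we apply the hypothesis to $\sum\pm\one_A$ and average over the signs, which gives $\sum D(Q\one_A)\leq\alpha^2$.
So the complement $G$ of the union of the family satisfies $\mu(G^c)\leq\alpha$. By maximality,
$$D(Q\one_A)\leq\alpha\mu(A)\qquad\text{for every }A\subset G .$$

\emph{Improving a set.}
We call $A$ a trap if $\mu(A)>0$ and $\ell(A)\leq\mu(A)/24$.
A trap has $\iint_{A\times A}q\geq\mu(A)/2$, so its measure is at least $1/(2\sup q)$.
We claim that for every trap $A\subset G$, there is a set $A'$ with
\begin{equation}\label{imp}
\mu(A\triangle A')\leq\frac14\mu(A),\qquad\ell(A')\leq5\sqrt\alpha\,\mu(A).
\end{equation}
Indeed, let $u=Q\one_A$. For $s\in[\frac13,\frac23]$, we have $\mu(A\triangle\{u>s\})\leq3\|u-\one_A\|_1=6\ell(A)$. Moreover,
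$$\int_0^12s\,\ell(\{u>s\})\der s=\frac12\iint q\,|u(x)^2-u(y)^2|\leq\sqrt{2D(u)}\,\|u\|\leq\sqrt{2\alpha}\,\mu(A).$$
Since $\int_{1/3}^{2/3}2s\der s=\frac13$, one of these level sets satisfies (\ref{imp}).

\emph{The cells.}
Set $G_1=G$. If $G_j$ contains a trap, let $m_j$ be the infimum of the measures of the traps it contains.
Choose one of them, $A_j$, with $\mu(A_j)\leq\frac32m_j$, and set
$$\Omega_j=A_j'\setminus\bigcup_{i<j}A_i',\qquad G_{j+1}=G_j\setminus A_j' .$$
The sets $A_j\cap A_j'$ are disjoint and have measure at least $\frac34\mu(A_j)$.
So the construction stops, and $\sum\mu(A_j)\leq\frac43$.
Let $\Omega_0$ be the complement of $\bigcup A_j'$.
Two points in different cells are separated by some $A_j'$, hence
$$\sum_{j\geq0}\ell(\Omega_j)\leq2\sum_{j\geq1}\ell(A_j')\leq14\sqrt\alpha .$$

\emph{Expansion in the cells.}
Let $Z$ be any measurable set, and let $Z_j$ be the one of smaller measure among $\Omega_j\cap G\cap Z$ and $(\Omega_j\cap G)\setminus Z$.
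This set is not a trap.
For $j=0$, the reason is that the construction has stopped.
For $j\geq1$, it is that $Z_j\subset G_j$ and $\mu(Z_j)\leq\frac12\cdot\frac54\cdot\frac32m_j<m_j$.
Thus $\mu(Z_j)\leq24\,\ell(Z_j)$.

If $x\in Z_j$ and $y\notin Z_j$, then $y$ is in another cell, or $y\notin G$, or $Z$ separates $x$ from $y$.
Hence $\sum\ell(Z_j)\leq14\sqrt\alpha+\alpha+2\ell(Z)$, and
$$\|\one_Z-E\one_Z\|_1\leq2\sum_j\min\big(\mu(\Omega_j\cap Z),\mu(\Omega_j\setminus Z)\big)\leq2\alpha+2\sum_j\mu(Z_j)\leq C\big(\ell(Z)+\sqrt\alpha\big).$$

Now let $|f|\leq1$ and $g=Qf$. Integrating the last inequality over the level sets of $g$ gives
$$\|g-Eg\|_1\leq C\iint q\,|g(x)-g(y)|+C\sqrt\alpha\leq C\sqrt{D(g)}+C\sqrt\alpha\leq C\sqrt\alpha .$$
It remains to note that $\|Eg-Ef\|_1=\sum_j\left|\int f\,(Q\one_{\Omega_j}-\one_{\Omega_j})\right|\leq2\sum_j\ell(\Omega_j)$.
Cells of measure zero can be merged with another cell. $\square$

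\subsection{The inequality on the cells}

We rescale the metric so that $H=1$, and we set
$$w=(\kappa-\rho)_+,\qquad R=\eps^{-1/1500},$$
so that $\delta=C_0/R$.
As $\delta<1$, a large $C_0$ allows us to assume that $R$ exceeds any given universal constant.
We replace $\kappa$ with $\min(\kappa,R)$.
This preserves the inequality $\rho\geq\kappa-w$ and the value of $\min\kappa$, and now (\ref{norm}) holds.

\noindent\textbf{Proof of Theorem \ref{form}: }
For $Q=P_T$ we have $D\leq T\En$.
By (\ref{d1}), $D(Qf)\leq CT^{-1/4}=C\eps^{1/6}$ when $|f|\leq1$.
So Lemma \ref{round} provides a partition with
\begin{equation}\label{part}
\sum_i\ell(\Omega_i)\leq C\eps^{1/24},\qquad\|Qf-Ef\|_1\leq C\eps^{1/24}\|f\|_\infty .
\end{equation}
The probability that the stationary diffusion is in different cells at times $0$ and $t$ is $\sum_i\int\one_{\Omega_i}(1-P_t)\one_{\Omega_i}$.
This is nondecreasing in $t$ and equals $\sum\ell(\Omega_i)$ for $t=T\geq1/\delta$, which proves the last assertion of the theorem.

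Let $\sigma=Ek$, and let $\sigma_i$ be its value on $\Omega_i$. By the definition of $k$ and Jensen's inequality,
\begin{equation}\label{sig}
\left(1-\frac1R\right)\min\kappa\leq\sigma_i\leq R,\qquad\sum_i\frac{\mu(\Omega_i)}{\sigma_i}\leq\int\frac1k\leq\frac{R+1}{R-1}.
\end{equation}
We have to bound the quadratic form
$$V(f)=\int\sigma\,(f-Ef)^2=\int k\,\big(E(f^2)-(Ef)^2\big).$$
By (\ref{part}), $|V(f)-B(f)|\leq CR\eps^{1/24}\|f\|_\infty^2$. Since $\eps^{1/60}=R^{-25}$, Lemma \ref{local} gives
\begin{equation}\label{weak}
V(f)\leq\En(f)+CR^{-20}\|f\|_\infty^2 .
\end{equation}
We also note that $V(f)\leq V(g)+2R\|f\|\,\|f-g\|$ whenever $\|g\|\leq\|f\|$.

Let $f_1,\dots,f_m$ be smooth functions with $\sum f_j^2\leq1$.
Let $f=\sum\pm f_j$ with independent uniform signs, and let $g$ be the truncation of $f$ at the levels $\pm R^7$.
At every point, $\mathbb E f^2\leq1$ and $\mathbb E(f-g)^2\leq R^{-14}\,\mathbb E f^4\leq3R^{-14}$.
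We apply (\ref{weak}) to $g$, use $\En(g)\leq\En(f)$, and take expectations.
By homogeneity, we find that every finite family of smooth functions satisfies
$$\sum_j\big(V(f_j)-\En(f_j)\big)\leq\eta\,\Big\|\sum_jf_j^2\Big\|_\infty,\qquad\text{with }\eta=CR^{-6}.$$

We now use the separation argument of Grothendieck--Pietsch factorization (see \cite{pis}).
The functions $\eta\sum f_j^2-\sum(V(f_j)-\En(f_j))$ form a convex cone in $\mathcal C(\M)$, which does not meet the open cone of strictly negative functions.
By the Hahn--Banach theorem, there is a probability measure $\pi$ on $\M$ such that
$$V(f)\leq\En(f)+\eta\int f^2\der\pi\qquad\text{for every smooth }f .$$

Finally, let $f\in H^1$. We apply this to $P_sf$, where $R\sqrt s=\eta$.
Let $p$ be the density of $\pi P_s$ with respect to $\mu$, which is continuous.
We have $\int(P_sf)^2\der\pi\leq\int pf^2$, $\En(P_sf)\leq\En(f)$ and $\|f-P_sf\|^2\leq s\En(f)$. Hence
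\begin{equation}\label{strong}
V(f)\leq V(P_sf)+2\eta\|f\|\sqrt{\En(f)}\leq(1+\eta)\En(f)+\int\Psi f^2,
\end{equation}
where $\Psi=\eta(1+p)$ satisfies $\int\Psi=2\eta$. With (\ref{sig}), this proves the theorem. $\square$

\subsection{The states and their spectral gaps}

\noindent\textbf{Proof of Theorem \ref{main}: }
We keep the previous notation. With each cell we associate the Schr\"odinger operator
$$S_i=-L+\Psi+R\,\one_{\Omega_i^c}.$$
Its potential is bounded. Let $e_i<e_i'$ be its first two eigenvalues, and let $\psi_i$ be its normalized ground state, which is positive and $\mathcal C^1$.
We set $\nu_i=\psi_i^2\mu$. By the ground state transformation,
$$\lambda_1(\nu_i)=e_i'-e_i,$$
and we have $I(\nu_i)=4\En(\psi_i)\leq4e_i$.

If $\int_{\Omega_i}f=0$, then by (\ref{sig}) and (\ref{strong}),
$$\sigma_i\|f\|^2\leq V(f)+R\int_{\Omega_i^c}f^2\leq(1+\eta)\langle f,S_if\rangle .$$
The min-max principle gives $e_i'\geq\sigma_i/(1+\eta)$.

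To bound $e_i$, we use the functions $u_i=P_{T/2}\one_{\Omega_i}$, which are nonnegative and have sum $1$.
For $x\geq0$, both $x\mathrm{e}^{-x}$ and $(1-\mathrm{e}^{-x/2})^2$ are at most $1-\mathrm{e}^{-x}$.
So $T\En(u_i)$ and $\|u_i-\one_{\Omega_i}\|^2$ are at most $\ell(\Omega_i)$, and
$$\langle u_i,S_iu_i\rangle\leq r_i:=(R+1)\ell(\Omega_i)+\int\Psi u_i,\qquad\sum_ir_i\leq CR^{-6}.$$

We keep only the cells for which $r_i\leq R^{-5}\mu(\Omega_i)$ and $\sigma_i\geq1/R$.
By Markov's inequality and (\ref{sig}), the others have total measure at most $C/R$.

For a cell that we keep, set $\bar u=u_i/\sqrt{\mu(\Omega_i)}$ and $\phi=\one_{\Omega_i}/\sqrt{\mu(\Omega_i)}$.
Then $\|\bar u-\phi\|\leq R^{-3}$ and $\langle\bar u,S_i\bar u\rangle\leq R^{-5}$, so $e_i\leq2R^{-5}$. This gives
$$I(\nu_i)\leq8R^{-5},\qquad\lambda_1(\nu_i)\geq\frac{\sigma_i}{1+\eta}-2R^{-5}\geq\left(1-\frac CR\right)\sigma_i .$$
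Both bounds on the spectral gaps now follow from (\ref{sig}).

Since $e_i'\geq1/(2R)$, the component of $\bar u$ orthogonal to $\psi_i$ has squared norm at most $2R^{-4}$.
So that of $\phi$ has norm at most $2R^{-2}$, and
$$\|\nu_i-\mu(\,\cdot\,|\Omega_i)\|_\TV\leq\frac12\|\psi_i-\phi\|\,\|\psi_i+\phi\|=\sqrt{1-\langle\psi_i,\phi\rangle^2}\leq2R^{-2}.\ \square$$

\noindent\textbf{Proof of Theorem \ref{dich}: }
Suppose that $\lambda_1(\mu)\geq2\delta H$, and let $\nu_i=\psi_i^2\mu$ be one of the states of Theorem \ref{main}.
Then $\Var_\mu(\psi_i)\leq I(\nu_i)/(4\lambda_1(\mu))\leq\frac18$, so
$$\sqrt{7/8}\leq\int\psi_i\leq\sqrt{\mu(\Omega_i)}+\sqrt{\nu_i(\Omega_i^c)}\leq\sqrt{\mu(\Omega_i)}+\sqrt\delta .$$
As $\delta\leq\frac1{20}$, we get $\mu(\Omega_i)>\frac12$.
So there is only one state $\nu$, and its cell has measure at least $1-\delta$.
Then $\|\nu-\mu\|_\TV\leq2\delta$ and $\lambda_1(\nu)\geq\frac{1-\delta}{1+\delta}H\geq(1-2\delta)H$. $\square$

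The first example below shows that one state is not enough in general.

\begin{xpl}
Let $\mu$ be the equal mixture of $\mathcal N(-a,1)$ and $\mathcal N(a,1)$, conditioned on $[-2a,2a]$.
Then $\rho=1-a^2/\cosh^2(ax)$, and for $a\geq1$,
$$\int(1-\rho)_+\der\mu\leq Ca^2\mathrm{e}^{-a^2/2}.$$
This tends to $0$ as $a\to\infty$.
However, testing with the function $x$ shows that, for large $a$, every $\nu$ with $\|\nu-\mu\|_\TV\leq\frac14$ has $\lambda_1(\nu)\leq C/a^2$.
\end{xpl}

The second one shows that below the exponent $1$, there may be no state at all.

\begin{xpl}
Let $\M=\Rl/m\mathbb Z$, with $m$ a large integer.
Let $w$ be smooth and $1$-periodic, with $\int_0^1w\der x=1$ and $0\leq w\leq2/r$, and supported in one interval of length $r$ in each period.
Let $\varphi$ be $1$-periodic with $\varphi''=1-w$.
Its oscillation is at most $1$, so for $0<p<1$,
$$\int(1-\rho)_+^p\der\mu\leq Cr^{1-p},$$
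which is arbitrarily small.

Now let $\nu=\psi^2\mu$ satisfy $I(\nu)\leq\delta$.
Then $\max\psi^2\leq1+\int_\M|(\psi^2)'|\der x\leq1+Cm\sqrt\delta$.
So the density of $\nu$ with respect to length is at most $d=C(m^{-1}+\sqrt\delta)$.
The distance to a fixed point then has variance at least $1/(48d^2)$ under $\nu$, and hence $\lambda_1(\nu)\leq C(m^{-2}+\delta)$.
Thus Theorem \ref{main} fails if the defect is measured in $L^p$ with $p<1$, already for $n=1$ and $\kappa=1$.
\end{xpl}

\end{document}
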